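\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Prim}{\mathsf{Prim}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}

\subjclass[2020]{16D60, 16D25, 16S35, 54D30, 06A06}
\keywords{primitive ideal, structure space, prime spectrum, compact space, tree, skew group ring}

\begin{document}

\title{Compact topologies and primitive spectra of rings}
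\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{structure space} of a ring, introduced by Jacobson in 1945, is the space of its primitive ideals. It is always $T_0$, and it is compact when the ring has a unit. Hochster determined the structure spaces of commutative rings with unit in 1969. We solve the problem for arbitrary rings: every $T_0$ space is the structure space of a ring, and every compact $T_0$ space is the structure space of a ring with unit. We also describe the structure spaces of the rings of size at most $\kappa$, for every infinite cardinal $\kappa$, and the posets of primitive ideals. All of this comes from one construction. It turns a commutative ring into a noncommutative ring with the same ideals, whose primitive ideals are any prescribed set of primes containing the maximal ones.
\end{abstract}

\maketitle

\section{Introduction}

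An ideal of a ring is \emph{primitive} when it is the annihilator of a simple module. Jacobson \cite{Jac45} endowed the set of primitive ideals with a topology, obtaining the \emph{structure space} of the ring. This space is $T_0$, and it is compact if the ring has a unit. The \emph{representation problem} for structure spaces asks which spaces arise in this way. Its order theoretic version asks which posets are isomorphic to the set of primitive ideals of a ring, ordered by inclusion. This is the counterpart, for simple modules over arbitrary rings, of Kaplansky's problem on the prime ideals of commutative rings \cite[pp.\ 5--7]{Kap74}.

Answers are known for special classes of rings. In a commutative ring with unit the primitive ideals are the maximal ones, and Hochster proved that the resulting spaces are the compact $T_1$ spaces \cite[Prop.\ 11]{Hoc69}. Here no primitive ideal properly contains another. Such inclusions do occur in $C^*$-algebras, but their primitive ideal spaces are always locally compact and Baire \cite[\S 3]{Dix77}. Those of the approximately finite-dimensional $C^*$-algebras are the second countable sober spaces with a base of compact open sets \cite{BE78}.

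On the algebraic side, Abrams, Aranda Pino, Mesyan and Smith realized a large class of posets as the \emph{prime} spectra of Leavitt path algebras \cite{AAMS17}. Whether a prime Leavitt path algebra is primitive depends on a countability condition on its graph \cite{ABR14}. Baccella obtained further prime rings that are not primitive by attaching regular algebras to posets \cite{Bac23}. To our knowledge, neither the structure spaces nor the posets of primitive ideals of arbitrary rings have been described.

This paper gives both descriptions. More precisely, we prove the following.
\benroman
\item A space is the structure space of a ring iff it is $T_0$, and of a ring with unit iff it is compact and $T_0$ (Theorem \ref{Thm:spaces}).
\item A $T_0$ space is the structure space of a ring with unit of size $\leq \kappa$ iff it has weight $\leq \kappa$ and is a continuous image of a compact $T_1$ space of weight $\leq \kappa$. There is a similar criterion without unit (Theorem \ref{Thm:size}).
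\item Every poset is the poset of primitive ideals of a ring. The ring can be chosen with unit iff every subset whose finite subsets have upper bounds has an upper bound (Theorem \ref{Thm:posets}).
\item For every commutative ring $A$ with unit and every set $X$ of primes of $A$ containing the maximal ideals, there is an $A$-algebra with the same ideals as $A$ whose primitive ideals correspond to $X$ (Theorem \ref{Thm:locus}).
\eroman
As an application, we find a countable ring whose primitive ideals form a non-Borel set (Theorem \ref{Thm:analytic}). In all our rings the left and the right primitive ideals coincide, which is not the case in general \cite{Ber64}.

Our plan has a parallel in the work of Fornasiere and Moraschini on the spectra of Heyting algebras \cite{FM24}. They represent a well-ordered tree by constructing a compact topology on it. Their argument rests on a lemma that controls subbasic sets by finitely many pieces of data, and on an auxiliary compact topology, that of the \emph{order open} sets, in which every point is declared closed \cite[\S\S 2, 5, 6]{FM24}. We use no theorem of \cite{FM24}, but our argument for simple modules has a similar shape. We first replace the given space by a compact space $Z$ in which all points are closed. We then create a simple module for each point of $Z$, and show that the sets of points at which an element of our ring vanishes are finite unions of closed pieces. Finally, the compactness of $Z$ rules out every unwanted primitive ideal.

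The algebraic tools are classical. Adjoining a variable $t$ with $at = 1$ in order to push a prime under a maximal ideal goes back to Goldman and Krull \cite[\S 1-3]{Kap74}. Merging several polynomials into one by a fresh variable is the device behind Nagata's ring $A(t)$ \cite[\S 6]{Nag62}. Claim \ref{Claim:coefficients} is a standard argument for free group actions.

The prime spectra of the rings built here are subspaces of prime spectra of commutative rings, and we make no claim about prime spectra in general. We also leave open which spaces are the structure spaces of Noetherian rings.

\section{Structure spaces}

Rings are associative and need not have a unit, unless they are called \emph{unital}. Ideals are two-sided, unless stated otherwise. Compact spaces need not be Hausdorff, and the \emph{weight} of a space is the least size of a base. Throughout, $\kappa$ is an infinite cardinal.

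We write $\Spec(R)$ for the set of prime ideals of a ring $R$, with the topology whose closed sets are the sets $\{ P : J \subseteq P \}$, for $J$ an ideal. The sets $D(r) = \{ P : r \notin P \}$, for $r \in R$, form a base. The annihilators of the simple left modules are prime, and they form the subspace $\Prim(R)$. The closure of a point $P$ of $\Prim(R)$ consists of the primitive ideals containing $P$. Hence the topology determines the inclusion order.

\begin{Theorem}[{\cite[Ch.\ IX]{Jac64}}]\label{Thm:Jacobson}
The following hold for every ring $R$:
\benroman
\item $\Prim(R)$ is $T_0$, and it is compact if $R$ is unital;
\item for every ideal $J$ of $R$, the map $P \mapsto P \cap J$ is a homeomorphism from the open subspace $\{ P \in \Prim(R) : J \nsubseteq P \}$ onto $\Prim(J)$.
\eroman
\end{Theorem}

The auxiliary spaces that we need are the following.

\begin{Definition}
A \emph{$\kappa$-compactum} is a compact $T_1$ space of weight at most $\kappa$.
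\end{Definition}

We use Alexander's subbase theorem in its form for closed sets: a space is compact if every family of subbasic closed sets with the finite intersection property has nonempty intersection.

\begin{Lemma}\label{Lem:points}
Let $X$ be a compact space whose size and weight are at most $\kappa$. Declaring all the singletons closed turns $X$ into a $\kappa$-compactum.
\end{Lemma}

\begin{proof}
The new topology is $T_1$ and has weight at most $\kappa$. The old closed sets and the singletons form a closed subbase. Take a subfamily with the finite intersection property. If it contains a singleton $\{x\}$, then all its members contain $x$. Otherwise its intersection is nonempty because $X$ is compact.
\end{proof}

\begin{Lemma}\label{Lem:network}
Every $\kappa$-compactum $Z$ has a family $\mathcal{K}$ of at most $\kappa$ closed sets such that $\emptyset \in \mathcal{K}$ and every open set is a union of members of $\mathcal{K}$.
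\end{Lemma}

\begin{proof}
Take a base of size at most $\kappa$ that contains $\emptyset$ and $Z$ and is closed under finite unions. Let $\mathcal{K}$ consist of the complements of its members. Consider an open set $O$ and $z \in O$. As $Z$ is $T_1$, each point of $Z \smallsetminus O$ has a basic neighbourhood that misses $z$. Finitely many of these cover the compact set $Z \smallsetminus O$. The complement of their union is a member of $\mathcal{K}$ that contains $z$ and is included in $O$.
\end{proof}

Every unital ring comes with a compactum of its own.

\begin{Proposition}\label{Prop:necessary}
If $R$ is a unital ring of size at most $\kappa$, then $\Prim(R)$ has weight at most $\kappa$ and is a continuous image of a $\kappa$-compactum.
\end{Proposition}

\begin{proof}
The bound on the weight is given by the sets $D(r)$. Let $Z$ be the set of maximal left ideals of $R$, with the closed subbase consisting of the sets $Z_r = \{ L \in Z : r \in L \}$. This space has weight at most $\kappa$, and it is $T_1$ because $\{ L \} = \bigcap_{r \in L} Z_r$. If a family $\{ Z_r : r \in E \}$ has the finite intersection property, then $E$ generates a proper left ideal and so lies in a member of $Z$. Thus $Z$ is compact.

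The map that sends $L$ to the annihilator of $R/L$ is onto $\Prim(R)$. This annihilator is the largest ideal contained in $L$. Hence the preimage of $\{ P : J \subseteq P \}$ is the closed set $\bigcap_{r \in J} Z_r$, and the map is continuous.
\end{proof}

\section{Representable spaces}

Let $A$ be a commutative unital ring. By an \emph{$A$-algebra} we mean a unital ring $R$ with a unital homomorphism from $A$ to the centre of $R$. The preimage in $A$ of an ideal $J$ of $R$ is denoted by $J^c$. All our results follow from the next theorem, whose proof occupies Sections \ref{Sec:ring}--\ref{Sec:end}.

\begin{Theorem}\label{Thm:main}
Let $A$ be a commutative unital ring of size at most $\kappa$, let $Z$ be a $\kappa$-compactum, and let $q \colon Z \to \Spec(A)$ be continuous. There is a flat $A$-algebra $R$ of size at most $\kappa$ such that:
\benroman
\item $J = J^c R$ for every ideal $J$ of $R$;
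\item the map $P \mapsto P^c$ is a homeomorphism from $\Spec(R)$ onto the subspace
\[
\{ \p \in \Spec(A) : \p \subseteq q(z) \text{ for some } z \in Z \};
\]
\item a prime $P$ of $R$ is left primitive iff it is right primitive iff $P^c \in q(Z)$.
\eroman
In particular, $\Prim(R)$ is homeomorphic to the subspace $q(Z)$ of $\Spec(A)$.
\end{Theorem}

We begin with the structure spaces of the rings of a given size.

\begin{Theorem}\label{Thm:size}
The following hold for every $T_0$ space $X$:
\benroman
\item $X$ is the structure space of a unital ring of size at most $\kappa$ iff $X$ has weight at most $\kappa$ and is a continuous image of a $\kappa$-compactum;
\item $X$ is the structure space of a ring of size at most $\kappa$ iff $X$ has weight at most $\kappa$ and is the union of at most $\kappa$ continuous images of $\kappa$-compacta.
\eroman
In both cases the ring can be chosen to be an algebra over any given field of size at most $\kappa$.
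\end{Theorem}

\begin{proof}
(i): The conditions are necessary by Proposition \ref{Prop:necessary}. Conversely, let $p \colon Z \to X$ be a continuous surjection from a $\kappa$-compactum. Let $\mathcal{U}$ be a base of $X$ and $k$ a field, both of size at most $\kappa$. Consider the polynomial ring $A = k[y_U : U \in \mathcal{U}]$. For $x \in X$, let $j(x)$ be the prime ideal generated by the variables $y_U$ with $x \notin U$.

A polynomial $f$ lies outside $j(x)$ iff it has a monomial all of whose variables $y_U$ satisfy $x \in U$. Hence $j^{-1}(D(f))$ is a finite union of finite intersections of members of $\mathcal{U}$, and $j^{-1}(D(y_U)) = U$. As $X$ is $T_0$, it follows that $j \colon X \to \Spec(A)$ is a topological embedding. Now apply Theorem \ref{Thm:main} to $q = j \circ p$.

(ii): A ring $R$ of size at most $\kappa$ is an ideal of its unitization $R^1 = \mathbb{Z} \oplus R$. By Theorem \ref{Thm:Jacobson}, $\Prim(R)$ is homeomorphic to an open subspace of $\Prim(R^1)$. The latter space has weight at most $\kappa$ and is a continuous image of a $\kappa$-compactum $Z$, by Proposition \ref{Prop:necessary}. By Lemma \ref{Lem:network}, the preimage of our open subspace is the union of at most $\kappa$ closed subsets of $Z$. Each of them is a $\kappa$-compactum.

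Conversely, suppose that $X$ has weight at most $\kappa$ and is covered by the images of continuous maps $p_\alpha \colon Z_\alpha \to X$, for $\alpha < \kappa$, where each $Z_\alpha$ is a possibly empty $\kappa$-compactum. Let $Z$ be the topological sum of the spaces $Z_\alpha$ together with a new point $\infty$, whose basic neighbourhoods are the complements of finitely many summands. Then $Z$ is a $\kappa$-compactum.

Let $X^+ = X \cup \{ \infty \}$, whose open sets are those of $X$ and $X^+$ itself. This is a $T_0$ space of weight at most $\kappa$, and the maps $p_\alpha$ extend to a continuous surjection $Z \to X^+$. By (i), $X^+$ is the structure space of a unital $k$-algebra of size at most $\kappa$. Let $J$ be the primitive ideal corresponding to the closed point $\infty$. Theorem \ref{Thm:Jacobson}(ii) gives $\Prim(J) \cong X$.
\end{proof}

Dropping the bound on the size solves the representation problem.

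\begin{Theorem}\label{Thm:spaces}
A space is the structure space of a ring iff it is $T_0$. It is the structure space of a unital ring iff it is compact and $T_0$. In both cases the ring can be chosen to be an algebra over any given field.
\end{Theorem}

\begin{proof}
The conditions are necessary by Theorem \ref{Thm:Jacobson}(i). Conversely, let $\kappa$ bound the size and the weight of a $T_0$ space $X$, as well as the size of the field. As $X$ is the union of its singletons, Theorem \ref{Thm:size}(ii) applies. If $X$ is compact, it is a continuous image of a $\kappa$-compactum by Lemma \ref{Lem:points}, and Theorem \ref{Thm:size}(i) applies.
\end{proof}

Every compact subspace of a second countable Hausdorff space is an $\aleph_0$-compactum. Therefore, Theorem \ref{Thm:size} also yields the following.

\begin{Corollary}
A Hausdorff space is the structure space of a countable ring iff it is second countable and $\sigma$-compact.
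\end{Corollary}

For instance, the rationals and the reals are structure spaces of countable rings. The irrationals are the structure space of a ring, but of no countable one.

We can also prescribe the prime and the primitive ideals at the same time.

\begin{Theorem}\label{Thm:locus}
Let $A$ be a commutative unital ring and $X \subseteq \Spec(A)$. The following are equivalent:
\benroman
\item $X$ contains all the maximal ideals of $A$;
\item there is an $A$-algebra $R$ such that $\fa \mapsto \fa R$ is an isomorphism between the ideal lattices of $A$ and $R$, and $\Prim(R) = \{ \p R : \p \in X \}$.
\eroman
\end{Theorem}

\begin{proof}
Condition (ii) implies (i), because the maximal ideals of a unital ring are primitive. Assume (i). Then $X$ is compact, since every proper ideal of $A$ lies in a member of $X$. Let $Z$ be the compactum obtained from $X$ by Lemma \ref{Lem:points}, for a large enough $\kappa$, and apply Theorem \ref{Thm:main} to the inclusion map $Z \to \Spec(A)$.

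Every maximal ideal $\mathfrak{m}$ of $A$ has the form $P^c$ for a prime $P$ of $R$, so $\mathfrak{m}R \neq R$. Thus $R$ is faithfully flat over $A$, whence $(\fa R)^c = \fa$ for every ideal $\fa$ of $A$. Together with conditions (i) and (iii) of Theorem \ref{Thm:main}, this proves (ii).
\end{proof}

The \emph{spectral spaces} are the spaces homeomorphic to $\Spec(A)$ for a commutative unital ring $A$. Hochster characterized them topologically in \cite{Hoc69}. The closed points of the prime spectrum of a unital ring are its maximal ideals, so the proof above gives the next result.

\begin{Corollary}
Let $Y$ be a spectral space and $X \subseteq Y$. There are a unital ring $R$ and a homeomorphism $\Spec(R) \to Y$ that maps $\Prim(R)$ onto $X$ iff $X$ contains the closed points of $Y$.
\end{Corollary}

\section{Representable posets and trees}

For an element $x$ of a poset, let ${\uparrow}x = \{ y : x \leq y \}$. A subset of a poset is \emph{finitely bounded} when each of its finite subsets has an upper bound.

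\begin{Theorem}\label{Thm:posets}
Every poset $X$ is isomorphic to $\langle \Prim(R); \subseteq \rangle$ for some ring $R$. The ring can be chosen unital iff every finitely bounded subset of $X$ has an upper bound.
\end{Theorem}

\begin{proof}
Give $X$ the topology with closed subbase $\{ {\uparrow}x : x \in X \}$. The closure of a point $x$ is ${\uparrow}x$. So $X$ is $T_0$, and every homeomorphism from $X$ onto a structure space is an order isomorphism. By Alexander's theorem, $X$ is compact if every finitely bounded subset has an upper bound. Hence Theorem \ref{Thm:spaces} provides the required rings.

Conversely, if $R$ is unital, then $\Prim(R)$ is compact and the sets ${\uparrow}P$ are closed. Therefore, every finitely bounded subset of $\Prim(R)$ has an upper bound.
\end{proof}

The criterion in Theorem \ref{Thm:posets} is a weak form of the order compactness of \cite{FM24}. It becomes very simple for forests, that is, for disjoint unions of rooted posets whose principal downsets are chains. In a nonempty forest the finitely bounded subsets are exactly the chains.

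\begin{Corollary}
A forest is the poset of primitive ideals of a unital ring iff each of its nonempty chains has an upper bound.
\end{Corollary}

By contrast, a forest is the prime spectrum of a commutative unital ring only if its nonempty chains have suprema and every nontrivial interval contains a covering pair \cite{Kap74,Lew73}.

For countable rings, trees reveal a finer phenomenon. Given $E \subseteq 2^\omega$, let $X_E = 2^{<\omega} \cup E$, ordered by extension. We give this tree the topology with base $\{ {\uparrow}s : s \in 2^{<\omega} \}$, which is $T_0$ and second countable. We use standard facts on analytic sets from \cite[\S\S 14, 15, 25]{Kec95}.

\begin{Theorem}\label{Thm:analytic}
The space $X_E$ is the structure space of a countable unital ring iff $E$ is analytic. Moreover, there is a countable unital ring $R$ such that $\Prim(R)$ is not a Borel subset of $2^R$.
\end{Theorem}

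\begin{proof}
Suppose that $E$ is analytic. Then $E$ is the projection to the first coordinate of the set $[T]$ of infinite branches of a nonempty tree $T$ on $2 \times \omega$. Delaying the second coordinate by one step, we may assume that it always begins with $0$. Add to $T$ all the pairs $(s,u)$ such that $u$ is constant with some value $n \geq 1$ and $|s| = |u| \leq n$. This creates no infinite branch, and now every $s \in 2^{<\omega}$ is the first coordinate of a node.

Order $Z = T \cup [T]$ by extension. Give it the topology generated by the cones ${\uparrow}t$, for $t \in T$, and their complements; this is the coarse wedge topology of \cite{Nyi97}. The map $z \mapsto \{ t \in T : t \leq z \}$ identifies $Z$ with the set of downward closed chains of $T$ that contain the root, which is closed in $2^T$. So $Z$ is an $\aleph_0$-compactum. The first projection maps $Z$ onto $X_E$. It is continuous, because the preimage of ${\uparrow}s$ is a union of cones. Hence Theorem \ref{Thm:size}(i) applies.

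Conversely, let $R$ be a countable unital ring and $h \colon \Prim(R) \to X_E$ a homeomorphism. The maximal left ideals form a Borel subset of $2^R$, and $L \mapsto \{ r : rR \subseteq L \}$ is a Borel map from this set onto $\Prim(R)$. Thus $\Prim(R)$ is analytic. The map
\[
\Prim(R) \to 2^{2^{<\omega}}, \qquad P \mapsto \{ s \in 2^{<\omega} : s \leq h(P) \}
\]
is injective. It is also Borel, because each $h^{-1}({\uparrow}s)$ is a countable union of sets of the form $D(r) \cap \Prim(R)$. So its image is analytic. The set $E$ is the preimage of this image under the continuous map that sends $w \in 2^\omega$ to its set of finite initial segments. Hence $E$ is analytic.

If $\Prim(R)$ is Borel, then the above image is Borel by the Lusin--Souslin theorem, and so is $E$. The last statement follows by taking $E$ analytic and not Borel.
\end{proof}

\section{The ring}\label{Sec:ring}

We now turn to the proof of Theorem \ref{Thm:main}. Fix $A$, $Z$ and $q$ as in its statement. We may assume that $Z \neq \emptyset$, as otherwise the zero ring works. For $z \in Z$, write $\p_z = q(z)$ and let $F_z$ be the field of fractions of $A/\p_z$.

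Let $\mathcal{K}$ be the family given by Lemma \ref{Lem:network}, and put
\[
I = \{ (K,a) \in \mathcal{K} \times A : a \notin \p_z \text{ for every } z \in K \}.
\]
We write the members of $I$ as $i = (K_i, a_i)$. For each $a \in A$, the set $\{ z : a \notin \p_z \}$ is open, and hence a union of members of $\mathcal{K}$. Therefore,
\begin{equation}\label{Eq:witness}
\text{if } a \notin \p_z, \text{ there is } i \in I \text{ such that } z \in K_i \text{ and } a_i = a.
\end{equation}

Let $G$ be a countably infinite group whose finitely generated subgroups are finite, such as the direct sum of countably many groups of order two. Its identity is denoted by $e$. Consider the polynomial ring
\[
C = A[\,t_{i,g} : i \in I,\ g \in G\,].
\]
The group $G$ acts on $C$ by fixing $A$ and letting $h(t_{i,g}) = t_{i,hg}$. The variables with index $i = (\emptyset, 1)$ have a special role, and we denote them by $u_g$.

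For $z \in Z$ and $g \in G$, we define a homomorphism $\theta_{z,g}$ from $C$ to the polynomial ring over $F_z$ in the same variables. On $A$ it is the canonical map $A \to F_z$, and
\[
\theta_{z,g}(t_{i,h}) =
\begin{cases}
a_i^{-1} & \text{if } h = g \text{ and } z \in K_i;\\
t_{i,h} & \text{otherwise.}
\end{cases}
\]
Note that $\theta_{z,g}$ fixes every $u_h$. Its kernel $Q_{z,g}$ is a prime ideal of $C$, and
\[
Q_{z,g} \cap A = \p_z \quad \text{and} \quad h(Q_{z,g}) = Q_{z,hg} \text{ for every } h \in G.
\]
Consequently,
\[
S = C \smallsetminus \bigcup \{ Q_{z,g} : z \in Z,\ g \in G \}
\]
is a $G$-invariant multiplicative set, and $G$ acts on the localization $B = S^{-1}C$. We use the same symbol for an element of $C$ and for its image in $B$.

Finally, let $R$ be the skew group ring of $G$ over $B$. That is,
\[
R = \bigoplus_{g \in G} Bg = \bigoplus_{g \in G} gB, \quad \text{with } gb = g(b)g \text{ for } g \in G \text{ and } b \in B.
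\]
Since $G$ fixes $A$, the ring $R$ is an $A$-algebra. It has size at most $\kappa$. It is flat over $A$, because it is free over $B$ and $B$ is flat over $A$. It remains to verify conditions (i)--(iii) of Theorem \ref{Thm:main}.

The following observation will be needed twice.

\begin{Lemma}\label{Lem:merge}
Let $f_0, \dots, f_n \in C$. There is an element $f$ of the ideal generated by $f_0, \dots, f_n$ such that, for all $z \in Z$ and $g \in G$,
\[
f \in Q_{z,g} \iff f_0, \dots, f_n \in Q_{z,g}.
\]
\end{Lemma}

\begin{proof}
As $G$ is infinite, some variable $u_h$ occurs in none of $f_0, \dots, f_n$. Put $f = \sum_j f_j u_h^j$. Then $\theta_{z,g}(f) = \sum_j \theta_{z,g}(f_j) u_h^j$, and $u_h$ does not occur in any $\theta_{z,g}(f_j)$. So this sum is zero iff every $\theta_{z,g}(f_j)$ is zero.
\end{proof}

\section{The main lemma}

For $f \in C$ and $g \in G$, let
\[
V_g(f) = \{ z \in Z : f \in Q_{z,g} \} \quad \text{and} \quad V(f) = \bigcup_{g \in G} V_g(f).
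\]
Thus $f \in S$ iff $V(f) = \emptyset$. The link between the ring and the topology of $Z$ is that these sets are made of finitely many closed pieces.

\begin{MainLemma}\label{Lem:main}
The set $V(f)$ is closed in $Z$ for every $f \in C$.
\end{MainLemma}

\begin{proof}
For $f' \in C$, let $W(f')$ be the set of all $z$ such that every coefficient of $f'$ lies in $\p_z$. This set is closed, because $q$ is continuous. If no variable of the form $t_{i,g}$ occurs in $f$, then $V_g(f) = W(f)$. This is the case for all but finitely many $g \in G$. Hence it suffices to fix $g$ and prove that $V_g(f)$ is closed.

Let $H$ be the finite set of all $i$ such that $t_{i,g}$ occurs in $f$, and let $d$ bound the degree of $f$. For $H' \subseteq H$, let $f_{H'} \in C$ be obtained from $f$ by replacing, in each monomial and for each $i \in H'$, the factor $t_{i,g}^n$ (where $0 \leq n \leq d$) with $a_i^{d-n}$. If $z \in K_i$ for every $i \in H'$, then
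\begin{equation}\label{Eq:substitution}
\theta_{z,g}(f_{H'}) = \theta_{z,g}(f) \cdot \prod_{i \in H'} a_i^d,
\end{equation}
and the product on the right is nonzero in $F_z$. We claim that
\begin{equation}\label{Eq:pieces}
V_g(f) = \bigcup_{H' \subseteq H} \Big( W(f_{H'}) \cap \bigcap_{i \in H'} K_i \Big).
\end{equation}

If $z$ belongs to the set indexed by $H'$, then $\theta_{z,g}(f_{H'}) = 0$, and so $z \in V_g(f)$ by (\ref{Eq:substitution}). Conversely, let $z \in V_g(f)$ and put $H' = \{ i \in H : z \in K_i \}$. By (\ref{Eq:substitution}) we have $\theta_{z,g}(f_{H'}) = 0$. But $\theta_{z,g}$ fixes every variable that occurs in $f_{H'}$. Therefore all the coefficients of $f_{H'}$ lie in $\p_z$, that is, $z \in W(f_{H'})$.

This proves (\ref{Eq:pieces}), whose right hand side is a finite union of closed sets.
\end{proof}

\section{Compactness}

We now use the compactness of $Z$ to attach a point of $Z$ to each proper ideal of $B$.

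\begin{Theorem}\label{Thm:compactness}
For every proper ideal $\mathfrak{b}$ of $B$ there is $z \in Z$ such that, for every $a \in A$:
\benroman
\item if $a \in \mathfrak{b}$, then $a \in \p_z$;
\item if $aB + \mathfrak{b} = B$, then $a \notin \p_z$.
\eroman
\end{Theorem}

\begin{proof}
Let $\mathfrak{c}$ be the preimage of $\mathfrak{b}$ in $C$. As $\mathfrak{b}$ is proper, $\mathfrak{c}$ is disjoint from $S$. Thus $V(f) \neq \emptyset$ for every $f \in \mathfrak{c}$. Given $f_0, \dots, f_n \in \mathfrak{c}$, Lemma \ref{Lem:merge} provides $f \in \mathfrak{c}$ with
\[
V(f) \subseteq V(f_0) \cap \dots \cap V(f_n).
\]
So the family $\{ V(f) : f \in \mathfrak{c} \}$ has the finite intersection property. Its members are closed by the Main Lemma \ref{Lem:main}. As $Z$ is compact, they have a common point $z$.

If $a \in A$ lies in $\mathfrak{b}$, then $z \in V(a)$, which means that $a \in \p_z$. Now suppose that $aB + \mathfrak{b} = B$. Then $1 - af/s \in \mathfrak{b}$ for some $f \in C$ and $s \in S$, whence $s - af \in \mathfrak{c}$. Consequently, $s - af \in Q_{z,g}$ for some $g \in G$. Since $s \notin Q_{z,g}$, we obtain $a \notin Q_{z,g}$, and so $a \notin \p_z$.
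\end{proof}

\section{Two-sided ideals}

In this section we prove conditions (i) and (ii) of Theorem \ref{Thm:main}.

\begin{Proposition}\label{Prop:ideals}
We have $J = J^c R$ for every ideal $J$ of $R$.
\end{Proposition}

\begin{proof}
We descend first from $R$ to $B$, and then from $B$ to $A$.

\begin{Claim}\label{Claim:coefficients}
If $r = \sum_g b_g g$ belongs to $J$, then so does every $b_g$.
\end{Claim}

\begin{proof}[Proof of the Claim]
For distinct $g, h \in G$, the polynomial $u_g - u_h$ belongs to $S$, and so it is a unit of $B$. Since $g u_e = u_g g$, for every $h \in G$ the ideal $J$ contains
\[
r u_e - u_h r = \sum_g (u_g - u_h) b_g g.
\]
This operation deletes the term indexed by $h$ and multiplies the other coefficients by units. Fix $g$, and apply the operation for every $h \neq g$ with $b_h \neq 0$. The result is a unit multiple of $b_g g$. Hence $b_g \in J$.
\end{proof}

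\begin{Claim}\label{Claim:content}
If the image of $f \in C$ belongs to $J$, then all the coefficients of $f$ belong to $J^c$.
\end{Claim}

\begin{proof}[Proof of the Claim]
Write $f = c_1 w_1 + \dots + c_n w_n$, where $c_1, \dots, c_n \in A$ and $w_1, \dots, w_n$ are distinct monomials. Let $E$ be the finite set of all $g$ such that some $t_{i,g}$ occurs in one of these monomials. As $G$ is infinite, there are $h_1, \dots, h_{2n} \in G$ such that the sets $h_1 E, \dots, h_{2n}E$ are pairwise disjoint. For each $j$,
\[
c_1 h_j(w_1) + \dots + c_n h_j(w_n) = h_j f h_j^{-1} \in J.
\]
Consider the determinants
\[
\Delta = \det \big( h_j(w_m) \big)_{1 \leq j, m \leq n} \quad \text{and} \quad \Delta' = \det \big( h_{n+j}(w_m) \big)_{1 \leq j, m \leq n}.
\]
By Cramer's rule, $c_m \Delta$ and $c_m \Delta'$ belong to $J$ for every $m$.

Different rows of these matrices involve disjoint sets of variables, and the entries of each row are distinct monomials. Hence the $n!$ terms in the expansion of $\Delta$ are distinct monomials with coefficients $\pm 1$. So $\Delta$ is nonzero over every field, and the same holds for $\Delta'$.

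Now let $z \in Z$ and $g \in G$. The map $\theta_{z,g}$ moves only variables whose second index is $g$, and such variables occur in at most one of $\Delta$ and $\Delta'$. Therefore, $\Delta$ and $\Delta'$ do not both belong to $Q_{z,g}$. By Lemma \ref{Lem:merge}, the ideal of $C$ generated by $\Delta$ and $\Delta'$ contains an element $s$ of $S$. Then $c_m s \in J$, and $s$ is a unit of $R$. We conclude that $c_m \in J^c$.
\end{proof}

Every element of $B$ is a unit multiple of the image of a polynomial. So the two claims show that $J \subseteq J^c R$. The reverse inclusion is clear.
\end{proof}

\begin{Proposition}\label{Prop:primes}
The map $P \mapsto P^c$ is a homeomorphism from $\Spec(R)$ onto the subspace $Y = \{ \p \in \Spec(A) : \p \subseteq \p_z \text{ for some } z \in Z \}$.
\end{Proposition}

\begin{proof}
Let $P$ be a prime of $R$. Since $A$ maps into the centre of $R$, the ideal $P^c$ is prime. Applying Theorem \ref{Thm:compactness}(i) to $P \cap B$, we obtain $P^c \in Y$.

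Conversely, let $\p \in \Spec(A)$ satisfy $\p \subseteq \p_z$. Then $\p C$ is a prime of $C$ contained in $Q_{z,e}$, and so it is disjoint from $S$. It follows that the preimage of $\p B$ in $A$ is $\p$. As $\p R = \bigoplus_g (\p B) g$, we get $(\p R)^c = \p$. In particular, $\p R$ is proper. If $J_1 J_2 \subseteq \p R$ for ideals $J_1$ and $J_2$, then $J_1^c J_2^c \subseteq \p$. By Proposition \ref{Prop:ideals}, one of $J_1$ and $J_2$ is then contained in $\p R$. So $\p R$ is prime, and the map is onto $Y$.

The map is injective by Proposition \ref{Prop:ideals}. For ideals $\fa$ of $A$ and $J$ of $R$, and for $P \in \Spec(R)$, we have
\[
\fa \subseteq P^c \iff \fa R \subseteq P \qquad \text{and} \qquad J \subseteq P \iff J^c \subseteq P^c,
\]
where the second equivalence again uses Proposition \ref{Prop:ideals}. Thus the map is continuous and sends closed sets to closed subsets of $Y$.
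\end{proof}

\section{The end}\label{Sec:end}

Only condition (iii) of Theorem \ref{Thm:main} is left. A prime $P$ of $R$ is determined by $P^c$, so it is enough to prove the following.

\begin{Proposition}
A prime $\p$ of $A$ is the annihilator in $A$ of a simple left $R$-module iff $\p = \p_z$ for some $z \in Z$. The same holds for right modules.
\end{Proposition}

\begin{proof}
Let $M$ be a simple left $R$-module whose annihilator in $A$ is $\p$. Choose a nonzero $v \in M$, and let $\mathfrak{b}$ be the annihilator of $v$ in $B$. This is a proper ideal of $B$ that contains the image of $\p$.

\begin{Claim}\label{Claim:Nakayama}
For every $a \in A \smallsetminus \p$ we have $aB + \mathfrak{b} = B$.
\end{Claim}

\begin{proof}[Proof of the Claim]
As $a$ is central and $aM \neq 0$, we have $M = aM = aRv$. So $v = arv$ for some $r \in R$. The finitely many group elements that occur in $r$ generate a finite subgroup $G_0$ of $G$. Thus $r$ belongs to the subring $R_0 = \bigoplus_{g \in G_0} Bg$.

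The $B$-module $N = R_0 v$ is generated by the finitely many vectors $gv$ with $g \in G_0$. Moreover,
\[
N = R_0 a r v \subseteq aN.
\]
By the determinant form of Nakayama's lemma, $(1 - ab)N = 0$ for some $b \in B$. As $v \in N$, we obtain $1 - ab \in \mathfrak{b}$.
\end{proof}

Let $z$ be the point that Theorem \ref{Thm:compactness} attaches to $\mathfrak{b}$. Condition (i) of that theorem gives $\p \subseteq \p_z$. Condition (ii) and Claim \ref{Claim:Nakayama} give $\p_z \subseteq \p$. Hence $\p = \p_z$.

Conversely, let $z \in Z$. Since $Q_{z,e}$ is disjoint from $S$, it generates a proper ideal $\mathfrak{q}$ of $B$. The left ideal $R\mathfrak{q} = \bigoplus_g g\mathfrak{q}$ is then proper, and so it lies in a maximal left ideal $L$. Consider the simple module $M = R/L$ and its generator $v = 1 + L$.

From $\p_z \subseteq Q_{z,e}$ we get $\p_z v = 0$. As $A$ acts centrally, $\p_z M = 0$. Now let $a \in A \smallsetminus \p_z$. By (\ref{Eq:witness}) there is $i \in I$ with $z \in K_i$ and $a_i = a$. Then $1 - a t_{i,e} \in Q_{z,e}$, whence
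\[
a t_{i,e} v = v \neq 0.
\]
So $aM \neq 0$, and the annihilator of $M$ in $A$ is exactly $\p_z$.

The argument used only that $A$ acts centrally, that $G$ normalizes $B$, and that $R$ is free on $G$ as a $B$-module on both sides. Hence it applies equally to right modules.
\end{proof}

This completes the proof of Theorem \ref{Thm:main}.

\end{document}
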